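\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Two Levels of Oscillation in the Energy of Scale Free Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the probability of each level in the tail of the linking energy, for trees
grown by preferential attachment or by edge redirection with probability larger than
$1/3$. It is asymptotically a smooth envelope times two theta functions. This proves
that the oscillations and sub-oscillations found numerically by Gra\~na and Pinasco
exist, and gives their shape and the energies where they begin: $n^{15/8}$ and
$n^{5/2}$ for Barab\'asi--Albert trees with $n$ links. The oscillations are periodic in
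the cube root of the energy rather than in its logarithm, and there is no third level.
\end{abstract}

\maketitle

\section{Introduction}

Growing random graphs are the standard models for networks with a power law degree
distribution. Three classical examples are preferential attachment \cite{BA}, edge
redirection \cite{KR} and attachment to edges \cite{DMS}. Their typical behavior is by
now well understood. Less is known about the fine structure of their distributions at a
finite size, especially for quantities that depend on which nodes are linked and not
only on the degrees.

One such quantity is the linking energy of Gra\~na and Pinasco \cite{GP},
$$E_2(G)=\sum_{x\sim y}(d(x)-d(y))^2,$$
where $d(x)$ is the degree of $x$ and each link is counted once. It is now also called
the sigma index \cite{Gu}. The main result of \cite{GP} is numerical: in the three
models the histogram of $E_2$ oscillates in the tail, and the oscillations can carry
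sub-oscillations. For trees close to a star, the authors traced the peaks to the degree
of the center and the sub-peaks to the arrangement of the other nodes. They read the
pattern as log-periodic and fractal, that is, as a discrete scale invariance \cite{S},
and they conjectured a phase transition in the redirection parameter.

We know of no proof of these oscillations. The closest rigorous results concern the
degrees alone. There are limit laws for the largest degree \cite{Mo}, with tail
asymptotics \cite{BMR}, and for sums of powers of the degrees \cite{FFY}. The degree of
the root is the number of blocks of an Ewens--Pitman partition. Its large deviations
were found in \cite{FH}, and its precise local deviations by Peng and Zhou \cite{PZ}.
In a different problem, the number of arithmetic progressions in a random set, an
integer variable with a large coefficient produces oscillations described by one theta
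function \cite{BSS,SS}.

Here we show that the latter mechanism acts twice in the tail of $E_2$. The first
integer variable is the degree of the hub, and the second is the number of nodes at
distance two from it. Theorem \ref{main} gives the asymptotic probability of each
single level, uniformly from just above the typical order of the energy up to any fixed
fraction of its maximum. Theorem \ref{regimes} deduces two thresholds, one for the peaks
and one for the sub-peaks, and the exact profile at each of them. In this range the
observation of \cite{GP} is therefore a theorem, while the log-periodic and fractal
interpretation fails. We treat the two tree models; attachment to edges is not covered.

\section{Main Results}

\subsection{The linking energy}

A \emph{branch} is a rooted tree whose top node has one extra link, which is counted in
its degree. To a branch we assign the vector $X=(S,R,Y)$, where $S$ is its number of
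nodes, $R$ is the number of children of the top, and
\begin{equation}\label{Y}
2Y=R^2+\sum_{x\sim y}(d(x)-d(y))^2=\sum_x d(x)^3-2R-1-2\sum_{x\sim y}d(x)d(y).
\end{equation}
The sums do not include the extra link. Since $\sum d(x)^3\equiv\sum d(x)=2S-1\pmod 2$,
we have $X\in\ZZ^3$. A tree whose root carries $j$ branches has energy
\begin{equation}\label{decomp}
E_2=j(j-1)^2-2(j-1)\sum_{i=1}^jR_i+2\sum_{i=1}^jY_i .
\end{equation}
Thus $E_2$ is even. Note also that $E_2\le\sum_xd(x)^3$.

\subsection{Models of graph generation}

Our trees have $n$ links and $n+1$ nodes, and $\Delta$ is their largest degree. Nodes
arrive one at a time and choose a parent.
\begin{itemize}
\item[BA] The seed is one link. The parent is chosen with probability proportional to
its degree. For this model we put $p=r=1/2$.
\item[KR] The seed is one node, the root. A uniform node is drawn. It is kept with
probability $r$ and replaced by its parent with probability $p=1-r$. The root is always
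kept.
\end{itemize}
Throughout, $1/3<p<1$ is fixed and $b=r/p$. This includes all the values of $r$ in the
figures of \cite{GP}.

We use the usual embedding in continuous time \cite{AK,RTV}. Recall that a birth
process $\nu$ started at $0$, with rate $\lambda(\alpha+j)$ in state $j$, can be written
as $\nu(a)=\Pi(\xi(e^{\lambda a}-1))$. Here $\Pi$ is a unit Poisson process and $\xi$ is
an independent Gamma$(\alpha)$ variable. Hence $e^{-\lambda a}\nu(a)\to\xi$ and, with
$y=e^{\lambda a}$ and $(\alpha)_j=\alpha(\alpha+1)\cdots(\alpha+j-1)$,
\begin{equation}\label{NB}
\PP(\nu(a)=j)=\frac{(\alpha)_j}{j!}\,y^{-\alpha}(1-1/y)^j,\qquad
\EE\, e^{\nu(a)/(2y)}\le3^\alpha .
\end{equation}

Let the $i$th node be born at time $\tau_i$, with $\tau_1=0$, and let it have $\nu_i(a)$
children at age $a$. The $\nu_i$ are independent birth processes with $\lambda=p$, where
$\alpha=1/p$ for the root and $\alpha=b$ for the other nodes. The total rate equals the
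number of nodes $N(t)$. So $N-1$ is a birth process with $\lambda=\alpha=1$, and given
$N(t)=n+1$ the tree at time $t$ has the KR law, for any $t>0$.

Let $X(a)=(S(a),R(a),Y(a))$ be the vector of the branch formed by a non-root node of age
$a$ and its descendants. Then $S(a)-1$ is a birth process with $\lambda=1$, $\alpha=r$.
Put
$$L=e^t,\qquad \ell=e^{pt},\qquad q=1-1/\ell .$$
The degree $K$ of the root at time $t$ satisfies
$$\pi_j:=\PP(K=j)=\frac{(1/p)_j}{j!}\,\frac{q^j}{L}.$$
By the Poisson representation, given $K=j$ the $j$ branches, in random order, are
independent, and their ages have density $pe^{-pa}/q$ on $[0,t]$. From now on $X$ is the
vector of one such branch, $\mu=(\mu_S,\mu_R,\mu_Y)$ is its mean, $\Sigma$ is its
covariance matrix, and $\mathbf X_j$ is a sum of $j$ independent copies of $X$. Since
$\EE S(a)=p+re^a$, we get $\mu_S=p(L-1)/(\ell-1)$.

\subsection{The distribution of high energies}

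Fix $\varepsilon>0$ and let $k$ be an integer with
\begin{equation}\label{range}
n^{p+\varepsilon}\le k\le(1-\varepsilon)n .
\end{equation}
We choose $t$ so that $k\mu_S=n$. There is exactly one such $t$, because $\mu_S$ goes
from $1$ to $\infty$ and
\begin{equation}\label{mono}
\frac{d}{dt}\log\mu_S=\frac1{1-e^{-t}}-\frac p{1-e^{-pt}}>0 .
\end{equation}
Moreover $t\ge t_0$ for some $t_0>0$. All estimates below are for $n\to\infty$ and are
uniform in \eqref{range}. Constants may depend on $p$ and $\varepsilon$, and a bound
containing $n^{-A}$ holds for every fixed $A$. With $M=k/\ell$ we have
$$\ell\asymp(n/k)^{p/r},\qquad M\asymp(k/n^p)^{1/r}\ge n^{\varepsilon},\qquad ML\asymp n.$$

The center of the $k$th peak will be
$$\cE_k=k(k-1)^2-2k(k-1)\mu_R+2k\mu_Y .$$
To define the widths, let $(\mathsf S,\mathsf R,\mathsf Y)$ be a centered Gaussian vector
with covariance $k\Sigma$, let $\mathsf W=\mathsf Y-(k-1)\mathsf R$, and put
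\begin{equation}\label{sigmas}
\sigma_0^2=\Var\mathsf S,\qquad \sigma_1^2=\Var(\mathsf W\mid\mathsf S),\qquad
\sigma_2^2=\Var(\mathsf R\mid\mathsf S,\mathsf W).
\end{equation}
Let $\beta=\Cov(\mathsf R,\mathsf W\mid\mathsf S)/\sigma_1^2$. The two phases of an energy
level $E$, and the two widths, are
$$x_1=\frac{E-\cE_k}{3k^2},\qquad x_2=k\mu_R+\frac\beta2(E-\cE_k),\qquad
s_1=\frac{2\sigma_1}{3k^2},\qquad s_2=\sigma_2 .$$
The envelope is
$$P_k=\kappa\,\frac{(1/p)_k}{k!}\,\frac{q^k}{(1-1/L)^n\sqrt{2\pi}\,\sigma_0},
\qquad \kappa=\begin{cases}1&\text{for KR},\\ 4n/k^2&\text{for BA}.\end{cases}$$
Finally, $\|x\|$ is the distance from $x$ to $\ZZ$, $\varphi_s$ is the centered normal
density with variance $s^2$, and
$$\Theta_s(x)=\sum_{m\in\ZZ}\varphi_s(x-m)=1+2\sum_{m\ge1}e^{-2\pi^2m^2s^2}\cos2\pi mx .$$
The maximum of this theta function is $\Theta_s(0)\asymp1+1/s$.

\begin{theorem}\label{main}
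In the BA model, and in the KR model with $0<r<2/3$, the following hold uniformly for $k$
as in \eqref{range} and even integers $E$ with $|E-\cE_k|\le2k^2$.
\begin{itemize}
\item[(a)] $\PP(\Delta=k)=P_k\,(1+O(M^{-1/3}))$.
\item[(b)] The probability of the level $E$ is
$$\PP(E_2=E)=\frac{2P_k}{3k^2}\Big[\Theta_{s_1}(x_1)\,\Theta_{s_2}(x_2)
+O\big(M^{-1/3}\,\Theta_{s_1}(0)\,\Theta_{s_2}(0)\big)\Big].$$
\item[(c)] Fix $\eta>0$. If $\|x_1\|\ge M^\eta s_1$ or $\|x_2\|\ge M^\eta s_2$, then
$\PP(E_2=E)=O(P_kn^{-A})$.
\end{itemize}
\end{theorem}

Part (a) only identifies the envelope; its analogue for the degree of the root is in
\cite{PZ}. We shall see that $\cE_{k+1}-\cE_k\sim3k^2$, so the windows in the theorem
overlap and no level is left out.

The proof takes the next three subsections. We first obtain a local limit theorem for
$\mathbf X_j$. We then reduce the problem to trees whose root is the only hub. Finally
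we sum over the two integer variables in \eqref{decomp}.

\subsection{$E_2$ in a random branch}

Let $(\alpha_1,\alpha_2,\alpha_3)=(1,p,3p)$, and let $D_a$ be the diagonal matrix with
entries $e^{\alpha_ia}$. The three exponents are distinct.

\begin{lemma}\label{branch}
For each $m$, the $m$th moment of $|D_a^{-1}X(a)|$ is bounded for $a\ge0$. As
$a\to\infty$, $D_a^{-1}X(a)$ converges almost surely to a vector $U$ with positive
coordinates.
\end{lemma}

\begin{proof}
The first two coordinates are given by birth processes. For the third, number the nodes
of the branch by their birth times $0=\tau_1<\tau_2<\cdots$. The gaps
$\tau_{i+1}-\tau_i$ are independent exponential variables of rate $i-p$, so for $s>0$
$$\EE e^{-s\tau_i}=\prod_{j=1}^{i-1}\frac{j-p}{j-p+s}=O(i^{-s}).$$
Let $\xi_i$ be the limit of $e^{-pa}(1+\nu_i(a))$ and $\xi_i^*$ its supremum. Then
$\xi_i^*$ is independent of $\tau_i$. It has all moments, by Doob's inequality for the
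martingale $e^{-pa}(b+\nu_i(a))$. So the $L^m$ norm of $(e^{-p\tau_i}\xi_i^*)^3$ is
$O(i^{-3p})$, which is summable because $3p>1$.

Put $F=\sum_xd(x)^3$. It follows that $e^{-3pa}F$ is dominated by a variable with all
moments, and that it tends to $\sum_ie^{-3p\tau_i}\xi_i^3$. By the Cauchy--Schwarz
inequality, used twice,
$$\sum_{x\sim y}d(x)d(y)\le F^{1/2}\Big(\sum_yd(y)^2\Big)^{1/2}\le F^{3/4}(2S)^{1/4}
=o(e^{3pa}),$$
where $x$ is the parent of $y$. Now \eqref{Y} gives $0\le2Y\le F$ and
$2U_3=\sum_ie^{-3p\tau_i}\xi_i^3$.
\end{proof}

Integrating over the age, we obtain
\begin{equation}\label{moments}
\mu_R=O(t),\qquad\mu_Y=O(\ell^2),\qquad \EE|D_t^{-1}X|^m\le C_m/\ell\quad(m\ge2).
\end{equation}
In particular $\cE_k=k^3+O(k^2\ell)$. Let $V_t=\ell D_t^{-1}\Sigma D_t^{-1}$. Since
$\ell|D_t^{-1}\mu|^2\to0$, dominated convergence gives $V_t\to Q$ as $t\to\infty$, where
\begin{equation}\label{Q}
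u^{T}Qu=p\int_0^\infty e^{ps}\,\EE(u\cdot D_s^{-1}U)^2\,ds,\qquad
Q_{ij}=\frac{p\,\EE U_iU_j}{\alpha_i+\alpha_j-p}.
\end{equation}

We use two facts on nondegeneracy.
\begin{itemize}
\item[(N1)] If $u\ne0$, the function $s\mapsto u\cdot D_s^{-1}U=\sum u_iU_ie^{-\alpha_is}$
is almost surely not constant on $[0,1]$. Indeed, the exponents are distinct and nonzero.
\item[(N2)] A single node has $X=X_0:=(1,0,0)$. Consider also the paths with two and three
nodes hanging from an end, a top with two leaves, and the last branch with one leaf
extended by a link. For these, $X-X_0$ equals $(1,1,1)$, $(2,1,1)$, $(2,2,6)$ and
$(3,2,5)$, which generate $\ZZ^3$. The probabilities of these five branches are bounded
below for $t\ge t_0$.
\end{itemize}
By (N1) the matrix $Q$ is positive definite, and by (N2) so is each $V_t$. By continuity,
\begin{equation}\label{eig}
\text{the eigenvalues of $V_t$ lie between two positive constants for $t\ge t_0$.}
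\end{equation}

The law of $X$ changes with $n$ and its coordinates have different scales, so we prove
the local limit theorem that we need.

\begin{lemma}\label{llt}
Let $k/2\le j\le2k$, and let $f_j$ be the centered Gaussian density with covariance
$j\Sigma$. Uniformly in $z\in\ZZ^3$,
\begin{equation}\label{local}
\PP(\mathbf X_j=z)=f_j(z-j\mu)+O\big(M^{-1/2}/(\sigma_0\sigma_1\sigma_2)\big).
\end{equation}
The first coordinate of $\mathbf X_k$ equals $n$ with probability
$(1+O(M^{-1/2}))/(\sqrt{2\pi}\sigma_0)$. For each fixed $\eta>0$,
\begin{equation}\label{tail}
\PP\big(|(j\Sigma)^{-1/2}(\mathbf X_j-j\mu)|>M^\eta\big)=O(n^{-A}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi(\theta)=\EE e^{i\theta\cdot(X-\mu)}$ for $\theta\in[-\pi,\pi]^3$. By
\eqref{moments} and \eqref{eig}, there is $\delta>0$ such that for $|D_t\theta|\le\delta$
we have $\log\phi=-\frac12\theta^T\Sigma\theta+O(|D_t\theta|^3/\ell)$, and hence
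\begin{equation}\label{small}
|\phi(\theta)^j-e^{-j\theta^T\Sigma\theta/2}|\le CM^{-1/2}|v|^3e^{-c|v|^2},
\qquad v=\sqrt M\,D_t\theta .
\end{equation}

We claim that $1-|\phi(\theta)|^2\ge c/\ell$ when $|D_t\theta|\ge\delta$. If $X'$ is an
independent copy of $X$, then
$$1-|\phi(\theta)|^2=\EE[1-\cos\theta\cdot(X-X')]\ge c\,\EE[1-\cos\theta\cdot(X-X_0)].$$
Suppose that $\ell$ times the last expectation tends to $0$ along a sequence of pairs
$(t,\theta)$ with $t\ge t_0$ and $|D_t\theta|\ge\delta$. By (N2), $\theta\to0$. Define
$a\le t$ by $|D_a\theta|=\delta$. Then $a\to\infty$, and $D_a\theta\to u\neq0$ along a
subsequence. The density of the age is at least $p/\ell$ on $[0,t]$, so
$$\ell\,\EE[1-\cos\theta\cdot(X-X_0)]\ge p\int_0^1\EE[1-\cos\theta\cdot(X(a-s)-X_0)]\,ds .$$
By Lemma \ref{branch}, the right side tends to
$p\int_0^1\EE[1-\cos(u\cdot D_s^{-1}U)]\,ds$. This is positive by (N1), since a continuous
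function with values in $2\pi\ZZ$ is constant. The claim follows.

Thus $|\phi^j|\le e^{-cM}=O(n^{-A})$ outside the region of \eqref{small}, and the integral
of the Gaussian term outside that region is also $O(n^{-A})$. Since
$\sigma_0\sigma_1\sigma_2=\sqrt{\det k\Sigma}\asymp M^{3/2}\det D_t$, Fourier inversion
gives \eqref{local}. The same bounds with $\theta_2=\theta_3=0$ give the second assertion.

Rosenthal's inequality \cite{Ro} bounds the $m$th absolute moment, $m\ge2$, of a sum of
$j$ independent copies of a centered variable $Z$ by
$C_m[(j\EE Z^2)^{m/2}+j\EE|Z|^m]$. With \eqref{moments}, it gives
$\EE|D_t^{-1}(\mathbf X_j-j\mu)|^m=O(M^{m/2})$. Now \eqref{tail} follows from \eqref{eig}
and Markov's inequality with $m$ large.
\end{proof}

\subsection{High energy trees have a single hub}

Fix $C_1>0$ such that the levels in Theorem \ref{main} satisfy $E\ge(k-C_1\ell)^3$. Put
$C_0=C_1+1$, $h=\log^2n$ and $J=[k-C_0\ell,\,k+h\ell]\cap\ZZ$. A tree with $n$ links is
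\emph{good} if one node, the \emph{hub}, has its degree in $J$, all other degrees are at
most $h\ell$, and each component left by deleting the hub has at most $hL$ nodes. An event
of the continuous time process is \emph{negligible} if its probability is $O(q^kn^{-A})$.
Note that $e^{-C}\le q^\ell\le e^{-1}$, so $q^k\ge e^{-CM}$.

\begin{lemma}\label{hub}
The event that the tree at time $t$ has $n$ links, satisfies
$\sum_xd(x)^3\ge(k-C_1\ell)^3$ and is not good, is negligible.
\end{lemma}

\begin{proof}
Only the nodes $i\le n+1$ matter. Write $d_i$ for their degrees at time $t$.

\emph{Small degrees.} Put $m=Mh$ and $\ell_i=\ell\min(1,(m/i)^p)$. Then $\ell_i\ge1$,
because $mL\asymp hn$. For $i>m$, \eqref{NB} applied to $N$ gives
$$\PP(\tau_i<\log(i/m))\le(1-m/i)^{i-1}\le e^{-m/2},$$
so the union of these events is negligible. Outside it, $d_i\le\ell_i\zeta_i$ for all $i$,
where $\zeta_i=(1+\nu_i(p^{-1}\log\ell_i))/\ell_i$. The $\zeta_i$ are independent and
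$\EE e^{\zeta_i/2}\le C$. Hence $Z=\sum_i\zeta_i\mathbf 1_{\zeta_i>h}$ satisfies
$\EE e^{Z/4}\le(1+Ce^{-h/4})^{n+1}\le2$, and $\{Z>m\}$ is negligible. As $3p>1$, we have
$\sum\ell_i^3\le Cm\ell^3$. So, outside a negligible event,
$$\sum_{d_i\le h\ell}d_i^3\le h^3\sum_i\ell_i^3+h^2\ell^3Z\le Ch^4M\ell^3=o(k^2\ell).$$

\emph{Large degrees.} Let $\delta_1\ge\dots\ge\delta_s$ be the degrees above $h\ell$. By
the previous step we may assume that $s\ge1$ and
$$k-C_0\ell\le\Big(\sum\delta_i^3\Big)^{1/3}\le\delta_1+\frac13\sum_{i\ge2}\delta_i .$$
Therefore $\sum\delta_i\ge k-C_0\ell+\frac23(s-1)h\ell$. Now $d_i\le1+\nu_i(t)$, these upper
bounds are independent, and \eqref{NB} gives $\PP(1+\nu_i(t)\ge j)\le n^Cq^j$ for $j\le n$.
Summing over the choices of the nodes and of their degrees, a given $s$ has probability
at most $n^{Cs}q^ke^{-2(s-1)h/3}$. The sum over $s\ge2$ is negligible. So is the event
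$\delta_1>k+h\ell$, whose probability is at most $n^Cq^ke^{-h}$.

\emph{Components.} Fix $i$. If $i$ is the hub, then $1+\nu_i(t)\ge k-C_0\ell$, which has
probability at most $n^Cq^k$. Condition on $\nu_i$. The branch of each of the first $n$
children of $i$ has, at its own age $t$, the law of a branch of age $t$. The number of
nodes outside the subtree of $i$ at time $t$ is independent of $\nu_i$, by the branching
property, and it is at most $N(t)$. By \eqref{NB}, each of these $n+1$ sizes exceeds $hL$
with conditional probability at most $Ce^{-h/2}$. Summing over them and over $i$ ends the
proof.
\end{proof}

The hub need not be the root. We move the root by means of the hook formula, as in the
rumor centrality of Shah and Zaman \cite{SZ}.

\begin{lemma}\label{reroot}
Let $\mathcal G$ be a set of isomorphism classes of good trees. In either model,
$$\PP(G\in\mathcal G)=\kappa\,(1+O(h/M))\;
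\PP_{\rm KR}(G\in\mathcal G,\ \text{the root is the hub}).$$
\end{lemma}

\begin{proof}
A \emph{history} of $G$ is an ordering of its nodes whose initial segments are connected.
The probability of the class of $G$ is the sum of the probabilities of its histories,
divided by the number of automorphisms. In the KR model, a history starting at $v$ has
probability
$$\frac{g(d(v))}{n!}\prod_x\prod_{i=0}^{d(x)-2}(r+ip),\qquad
g(d)=\frac{(r+(d-1)p)(r+dp)}r .$$
In the BA model every history has probability $\prod_x(d(x)-1)!\,/(2^{n-1}(n-1)!)$. This is
the KR probability for $r=1/2$ multiplied by
\begin{equation}\label{BAKR}
\frac{2n}{d(v)(d(v)+1)}\le n .
\end{equation}

The number $H(v)$ of histories starting at $v$ is $(n+1)!$ divided by the product of the
subtree sizes of $G$ rooted at $v$. Let $n_x$ be the size of the subtree of $x$ when $G$ is
rooted at the hub $o$. Then
$$\frac{H(v)}{H(o)}=\prod_x\frac{n_x}{n+1-n_x},$$
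where $x\ne o$ runs over the path from $o$ to $v$. In a good tree each factor is $O(h/M)$.
The factors of the nodes at a given distance from $o$ add up to at most $2$, and to
$1+O(h/M)$ at distance one. Hence $\sum_{v\ne o}H(v)=(1+O(h/M))H(o)$.

For KR these histories are further weighted by $g(d(v))/g(d(o))=O(h^2/M^2)$, which gives
$\kappa=1$. For BA they double the total, and \eqref{BAKR} with $d(o)=k(1+O(h/M))$ gives
$\kappa=4n/k^2$.
\end{proof}

\subsection{The two theta functions}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\PP(N(t)=n+1)=L^{-1}(1-1/L)^n$, so
$$P_k=\frac{\kappa\,\pi_k}{\sqrt{2\pi}\,\sigma_0\,\PP(N(t)=n+1)} .$$
Thus a negligible set of trees with $n$ links has probability $O(P_kn^{-A})$ in the KR
model, and by \eqref{BAKR} also in the BA model. In a good tree, the root is the hub if and
only if $K\in J$. Part (a) now follows from Lemmas \ref{hub} and \ref{reroot} and the second
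assertion of Lemma \ref{llt}. In the same way, using \eqref{decomp},
\begin{equation}\label{reduction}
\frac{\PP(E_2=E)}{P_k}=(1+O(h/M))\sqrt{2\pi}\,\sigma_0\sum_{j\in J}\frac{\pi_j}{\pi_k}\,I_j
+O(n^{-A}),
\end{equation}
where
$$I_j=\sum_{m\in\ZZ}\PP(\mathbf X_j=z_{j,m}),\qquad
z_{j,m}=\Big(n,\;m,\;\frac{E-j(j-1)^2}2+(j-1)m\Big)\in\ZZ^3 .$$
Here $m$ is the number of nodes at distance two from the root. For $j\in J$ we have
$\pi_j\le C\pi_k$.

Keep $t$ fixed and write $j=k+u$. The vector $z_{j,m}-j\mu$ has first coordinate $-u\mu_S$.
Its third coordinate minus $j-1$ times its second does not depend on $m$, and equals
$$w_j=\tfrac12(E-\Phi(j)),\qquad \Phi(j)=j(j-1)^2-2j(j-1)\mu_R+2j\mu_Y .$$
We have $\Phi(k)=\cE_k$, and by \eqref{moments} $\Phi'=3k^2(1+O(h/M))$ on the interval
spanned by $J$. Thus
\begin{equation}\label{w}
w_j=\tfrac32k^2\big(x_1-u+O(|u|h/M)\big).
\end{equation}
Since $|x_1|\le2/3$ and $u$ is an integer, $|u|\le3|x_1-u|$.

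Define $\sigma_i(j)$ as in \eqref{sigmas}, with covariance $j\Sigma$ and
$\mathsf W=\mathsf Y-(j-1)\mathsf R$. By \eqref{eig},
\begin{equation}\label{sizes}
\sigma_0(j)\asymp\sqrt M L,\quad
\sigma_1(j)\asymp\sqrt{\Var\mathsf W}\asymp\sqrt M\ell^2(\ell+M),\quad
\sigma_2(j)\asymp\frac{\sqrt M\ell^2}{\ell+M}.
\end{equation}
Also $\sigma_i(j)=\sigma_i(1+O(h/M))$ for $i=0,1$, because $j/k=1+O(h/M)$ and $u\mathsf R$ has
standard deviation $O(\sigma_1|u|/k)$. Conditioning first on $\mathsf S$ and then on
$\mathsf W$, we factor the Gaussian density:
$$f_j(z_{j,m}-j\mu)=\varphi_{\sigma_0(j)}(u\mu_S)\,\varphi_{\sigma_1(j)}(w_j-\bar w_j)\,
\varphi_{\sigma_2(j)}(m-\lambda_j).$$
Here $\bar w_j=\EE(\mathsf W\mid\mathsf S=-u\mu_S)$ and
$\lambda_j=j\mu_R+\EE(\mathsf R\mid\mathsf S=-u\mu_S,\mathsf W=w_j)$. We have $\bar w_k=0$ and
$\lambda_k=x_2$. Since $|u|\mu_S/\sigma_0=O(hM^{-1/2})$, we also have
$\bar w_j=O(\sigma_1hM^{-1/2})$.

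Let $\omega=M^{1/12}$, and call $j$ \emph{relevant} if $|x_1-u|\le2\omega s_1$. By
\eqref{sizes}, $s_1\asymp(\ell+M)M^{-3/2}$. So the relevant integers have
$|u|\le6\omega s_1=o(\ell)$ and belong to $J$. There are $O(\omega(1+s_1))$ of them.

If $j\in J$ is not relevant, \eqref{w} gives $|w_j-\bar w_j|>\omega\sigma_1(j)$, and then
$I_j=O(n^{-A})$ by \eqref{tail}. If $j$ is relevant, we apply \eqref{local} to the
$O(\omega(1+s_2))$ values of $m$ with $|m-\lambda_j|\le\omega\sigma_2(j)$. The other values
contribute $O(n^{-A})$ to $I_j$, by \eqref{tail}, and also to the Gaussian sum. Therefore
\begin{equation}\label{Ij}
I_j=\varphi_{\sigma_0(j)}(u\mu_S)\,\varphi_{\sigma_1(j)}(w_j-\bar w_j)\,
\Theta_{\sigma_2(j)}(\lambda_j)+O\Big(\frac{\omega(1+s_2)}{\sqrt M\sigma_0\sigma_1\sigma_2}\Big).
\end{equation}
In \eqref{reduction}, these errors add up to
$$O\Big(\frac{\omega^2}{k^2\sqrt M}\,\frac{(1+s_1)(1+s_2)}{s_1s_2}\Big),$$
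which is the error allowed in (b). It remains to add the main terms.

Suppose that $\ell\le M$. Then $s_1\asymp M^{-1/2}$, and only $j=k$ can be relevant. Formula
\eqref{Ij} holds for $j=k$ whether it is relevant or not, and its main term times
$\sqrt{2\pi}\sigma_0$ is $\frac2{3k^2}\varphi_{s_1}(x_1)\Theta_{s_2}(x_2)$. Since
$\varphi_{s_1}(x_1)=\Theta_{s_1}(x_1)+O(n^{-A})$, (b) follows.

Suppose that $\ell>M$. Then $\sigma_2(j)\asymp\sqrt M\ell$, so
$\Theta_{\sigma_2(j)}(\lambda_j)$ and $\Theta_{s_2}(x_2)$ are both $1+O(n^{-A})$. For relevant
$j$ we have $\pi_j/\pi_k=1+O(|u|/\ell)=1+O(\omega M^{-3/2})$, and
$$\sqrt{2\pi}\,\sigma_0\,\varphi_{\sigma_0(j)}(u\mu_S)=1+O(h^2/M),\qquad
\frac{w_j-\bar w_j}{\sigma_1(j)}=\frac{x_1-u}{s_1}+O(\omega M^{-1/2}).$$
As $\varphi_1$ is Lipschitz, the main term of $j$ contributes to \eqref{reduction} the amount
$$\frac2{3k^2}\Big[\varphi_{s_1}(x_1-u)+O\big(\omega M^{-1/2}/s_1\big)\Big].$$
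The sum of $\varphi_{s_1}(x_1-u)$ over the relevant $j$ is $\Theta_{s_1}(x_1)+O(n^{-A})$, and
(b) follows again.

For (c), we may assume $\eta\le1/12$, and we repeat the argument with $\omega=M^{\eta/2}$. If
$\|x_1\|\ge M^\eta s_1$, no $j$ is relevant. If $\|x_2\|\ge M^\eta s_2$, then $s_2<1$, so
$\ell\le M$. Only $j=k$ can then be relevant, and no integer $m$ satisfies
$|m-x_2|\le\omega s_2$. In both cases every $I_j$ is $O(n^{-A})$.
\end{proof}

\subsection{Thresholds, and the question of discrete scale invariance}

Define
$$T_1=n^{15p/(3+2p)},\qquad T_2=n^{15p/(1+4p)},$$
so that $n^{3p}\ll T_1\ll T_2\ll n^3$. Let $\xi$ be a Gamma$(b)$ variable, and put
$$\psi=\frac{\xi^3}2+\frac{(b)_3}{2(2-b)}\,\xi,\qquad
\gamma=\frac{p\,\EE\psi^2}{6p-1}-\frac{p\,(\EE\xi\psi)^2}{9r}.$$
Since $\EE\xi^m=(b)_m$, the constant $\gamma$ is an explicit rational function of $p$.

\begin{theorem}\label{regimes}
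In the setting of Theorem \ref{main}, $\cE_k\sim k^3$ and $\cE_{k+1}-\cE_k\sim3k^2$. If
$k=o(n)$, then also $P_{k+1}\sim P_k$. Let $E$ be even, with
$n^{3p+\varepsilon}\le E\le(1-\varepsilon)n^3$. Take $k\sim E^{1/3}$ with
$|E-\cE_k|\le2k^2$, and put $\rho=3k^2\,\PP(E_2=E)/(2P_k)$.
\begin{itemize}
\item[(i)] If $E/T_1\to0$, there are no oscillations: $\rho\to1$.
\item[(ii)] If $E/T_1\to y\in(0,\infty)$, then
$$\rho=\Theta_s(x_1)+o(1),\qquad s^2=\tfrac49\,\gamma\,p^{-5p/r}\,y^{-(3+2p)/(3r)}.$$
\item[(iii)] If $E/T_1\to\infty$ and $E/T_2\to0$, the peaks are isolated and smooth:
$s_1\to0$ and $\sqrt{2\pi}\,s_1\rho=e^{-x_1^2/(2s_1^2)}+o(1)$.
\item[(iv)] If $E/T_2\to y\in(0,\infty)$, then
$$\sqrt{2\pi}\,s_1\rho=e^{-x_1^2/(2s_1^2)}\,\Theta_s(x_2)+o(1),\qquad
s^2=\gamma\,p^{-5p/r}\,y^{-(1+4p)/(3r)}.$$
\item[(v)] If $E/T_2\to\infty$, the sub-peaks are isolated: $s_2\to0$ and
$$2\pi s_1s_2\,\rho=\exp\Big(-\frac{x_1^2}{2s_1^2}-\frac{\|x_2\|^2}{2s_2^2}\Big)+o(1).$$
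\end{itemize}
In (iv) and (v), the distance between consecutive sub-peaks is $2/|\beta|\sim2k$, and their
width $2s_2/|\beta|\asymp\sqrt{k\ell^5}$ tends to infinity.
\end{theorem}

\begin{proof}
We already know that $\cE_k\sim k^3$. Treat $k$ as a real variable. The expression
\eqref{mono} is bounded below for $t\ge t_0$, so $dt/dk=O(1/k)$. Moreover
$$\frac{d\mu}{dt}=\frac p{\ell-1}\big(\EE X(t)-\mu\big),$$
which gives $d\mu_R/dt=O(1)$ and $d\mu_Y/dt=O(\ell^2)$. Hence $d\cE_k/dk\sim3k^2$. In
particular, $k$ can be chosen as stated, and it satisfies \eqref{range} with a smaller
$\varepsilon$.

Next we compute $Q$. Given $U_2=\xi$, the children of the top of a branch are born at the
points $a_l$ of a Poisson process with intensity $\xi pe^{pa}\,da$. Their branches have
independent limits $U^{(l)}$, distributed as $U$, and
$$U_1=\sum_le^{-a_l}U_1^{(l)},\qquad U_3=\frac{\xi^3}2+\sum_le^{-3pa_l}U_3^{(l)}.$$
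The second identity regroups the series in Lemma \ref{branch}. In the first, Fatou's lemma
gives one inequality, and both sides have mean $r$. Taking means, we find
$\EE U_3=(b)_3/(2-b)$ and
$$(\psi_1,\psi_2,\psi_3):=\EE(U\mid\xi)=(p\xi,\xi,\psi).$$
For $i,j\in\{1,3\}$, the covariance formula for Poisson sums gives
$\Cov(U_i,U_j\mid\xi)=\xi Q_{ij}$. So $\EE U_iU_j=\EE\psi_i\psi_j+bQ_{ij}$, and \eqref{Q} yields
$Q_{ij}=p\,\EE\psi_i\psi_j/(\alpha_i+\alpha_j-1)$. Also $Q_{2j}=p\,\EE\xi\psi_j/\alpha_j$ for all
$j$. Explicitly,
$$Q_{11}=pr,\quad Q_{12}=r,\quad Q_{22}=b(b+1),\quad
Q_{13}=pQ_{23}=\frac{p\,\EE\xi\psi}3,\quad Q_{33}=\frac{p\,\EE\psi^2}{6p-1}.$$
The Schur complement of $Q_{11}$ is the diagonal matrix with entries $b^2$ and $\gamma$. In
particular $\gamma>0$.

Let $k=o(n)$. Then $\ell\sim(n/(pk))^{p/r}$ and $k\Sigma=MD_t(Q+o(1))D_t$. Therefore
$\sigma_0^2\sim prML^2$, $\sigma_1^2\sim M(\gamma\ell^6+b^2k^2\ell^2)$ and
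$\sigma_1^2\sigma_2^2\sim b^2\gamma M^2\ell^8$. Because $k\mu_S=n$, the derivative of
$k\log q-n\log(1-1/L)$ with respect to $k$ is $\log q=o(1)$, so $P_{k+1}\sim P_k$. We also get
$$s_1^2\sim\frac49\Big(\frac{\gamma\ell^5}{k^3}+\frac{b^2}M\Big),\qquad
\frac1{s_2^2}\sim\frac k{\gamma\ell^5}+\frac1{b^2k\ell},$$
where
$$\frac{\ell^5}{k^3}\sim p^{-5p/r}\Big(\frac{T_1}E\Big)^{(3+2p)/(3r)},\qquad
\frac{\ell^5}k\sim p^{-5p/r}\Big(\frac{T_2}E\Big)^{(1+4p)/(3r)}.$$
By \eqref{eig}, these four relations hold with $\asymp$ in the whole range \eqref{range}.
Statements (i)--(v) now follow from Theorem \ref{main}(b). Indeed, uniformly in $x$, we have
$\Theta_s(x)\to1$ as $s\to\infty$, and $\sqrt{2\pi}s\,\Theta_s(x)=e^{-\|x\|^2/(2s^2)}+o(1)$ as
$s\to0$.

Finally, in (iv) and (v) we have $\ell^4=O(M)$. Given $\mathsf S$, the ratio of the standard
deviations of $\mathsf Y$ and $k\mathsf R$ is of order $\ell/M\to0$. Hence $\beta\sim-1/k$, and
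$s_2^2\asymp\ell^5/k$ gives the width.
\end{proof}

For the BA model, and for KR with $r=1/2$, we have $\psi=\xi^3/2+3\xi$, $\EE\psi^2=270$,
$\EE\xi\psi=18$ and $\gamma=63/2$. The peaks then appear at $E\sim y\,n^{15/8}$ with
$s^2=448\,y^{-8/3}$, and the sub-peaks at $E\sim y\,n^{5/2}$ with $s^2=1008\,y^{-2}$.

We can now examine the interpretation given in \cite{GP}. First, a discrete scale invariance
requires a constant ratio between consecutive peaks. Here
$$\log\cE_{k+1}-\log\cE_k\sim\frac3k,\qquad \cE_{k+1}^{1/3}-\cE_k^{1/3}\to1 .$$
For a given $n$, the logarithmic spacing changes by a power of $n$ across the oscillating
part of the tail. It is nearly constant only on intervals where $k$ is nearly constant. This
agrees with the value, about $3/n$, computed in \cite{GP} for trees close to a star.

Second, the pattern is not self-similar. Statement (v) concerns single levels, and it shows
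that each sub-peak is a Gaussian curve spread over a growing number of consecutive even
integers. So there is no third level at leading order.

Third, the same five regimes occur for every fixed $r\in(0,2/3)$, and the exponents and
constants of the thresholds are analytic in $r$. In this sense the tail oscillations have no
phase transition in that interval. The ratio of $T_1$ to $n^{3p}$, the cube of the typical
order of the largest degree, is $n^{6pr/(3+2p)}$. Its exponent tends to $0$ with $r$, which
is consistent with the stronger oscillations seen in \cite{GP} for small $r$.

\section{Conclusions}

We found the asymptotic probability of each level of the linking energy between
$n^{3p+\varepsilon}$ and $(1-\varepsilon)n^3$, for preferential attachment trees and for edge
redirection with $r<2/3$. The distribution is smooth below $T_1$. It breaks into peaks at
$T_1$, and the peaks break into sub-peaks at $T_2$.

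No hierarchy of degrees is needed for this. A high energy tree has a single hub, of degree
$k\sim E^{1/3}$. One more link at the hub raises the energy by about $3k^2$, and one more node
at distance two lowers it by about $2k$. Each of these steps becomes visible when it exceeds
the fluctuations due to the rest of the tree.

Our results do not cover the two ends of the spectrum, $E\le n^{3p+o(1)}$ and
$E=(1-o(1))n^3$. They also leave open the case $r\ge2/3$, where the series in Lemma
\ref{branch} diverges, and attachment to edges, where the decomposition \eqref{decomp} into
independent branches is not available.

\end{document}
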